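\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\tb}{\bar t}
\newcommand{\kb}{\bar k}
\newcommand{\ath}{\operatorname{artanh}}
\newcommand{\esup}{\operatorname{ess\,sup}}

\begin{document}

\title{Reentrance at the triple point of the `small world' spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the magnetization of the Ising spin glass on a `small world' lattice near its triple point. The derivation is rigorous and assumes nothing about the level of replica symmetry breaking (RSB). For fixed connectivity $k$, ring coupling $J_0$ and long range bonds $\pm J_1$ with bias $\rho$, the magnetization sets in, to leading order, along the curve on which $\sinh(2\beta J_0)/\sinh(2\beta J_1)$ is constant. This curve is parallel to the temperature axis only for $\rho=1/(2+\sqrt{k+1})$. For smaller bias the ferromagnetic phase widens on cooling. For larger bias and $k\ge5$ the model is reentrant: cooling turns the ferromagnet into a spin glass whose magnetization is exactly zero. This disproves the no-reentrance conjecture, in particular for the model in which a one step RSB calculation was taken to support it.
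\end{abstract}

\section{Introduction}

A ferromagnetic ring with random long range bonds is one of the simplest frustrated systems on a small world network \cite{WS}. Its replica symmetric (RS) solution \cite{Ni04} has paramagnetic (P), ferromagnetic (F) and spin glass (SG) phases, which meet at a triple point in the plane of ring coupling and temperature. The F--SG line lies where replica symmetry is expected to fail. By analogy with the Sherrington--Kirkpatrick (SK) model \cite{To}, it was conjectured to be vertical, that is, parallel to the temperature axis. Wemmenhove, Nikoletopoulos and Hatchett \cite{WNH} extended the theory to one step of replica symmetry breaking (1RSB), using the scheme of \cite{MP}. For connectivity $6$ and a fraction $5/8$ of positive long range bonds, they found numerically a nonzero magnetization at a point where the RS value is zero. They took this as support for the view that reentrance is an artefact of the RS approximation.

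Related boundaries have been studied with similar approximations. Carlson \textit{et al} \cite{CCCST} analysed rigorously the bifurcations of the RS recursion on a tree, and Castellani \textit{et al} \cite{CKR} obtained the 1RSB threshold of the Bethe lattice at zero temperature. Bending in either direction appears in Bethe--Peierls and replica calculations for other models with two kinds of interaction \cite{MePe,RaSa}. For the true Gibbs measure, the closest results that we know of are due to Pei \cite{Pei}. Using a theorem of Lopatto \cite{Lo}, Pei proves that the SK boundary is vertical. Pei also gives computer-assisted proofs of reentrance for fully connected $p$-spin models with $p\ge3$, as predicted in \cite{Nish}, and for a decorated planar lattice whose cold phase is paramagnetic. For diluted models the M\'ezard--Parisi formula has recently been proved \cite{OAI,Pa26}, in classes where the interpolation bounds apply. Ferromagnetically biased bonds lie outside these classes.

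In this paper we locate the F--SG line near the triple point for the true Gibbs measure. After defining the model and stating two theorems, we derive exact cavity equations for all multi-replica overlaps. We expand them around the triple point and use ultrametricity to show that RSB cannot change the leading term of the magnetization. Reentrance requires more, namely that the magnetization vanishes exactly. For this we bound the linear response inside the spin glass phase. Finally we apply the theorems to fixed connectivity and $\pm J$ bonds, and find that the model of \cite{WNH} is reentrant.

\section{Model definitions}

\subsection{Lattice and observables}

Each site $i$ of a ring of length $N$ carries a spin $\sigma_i=\pm1$, two short range legs (type $s=0$) and $k_i$ long range legs (type $s=1$). The $k_i$ are independent, with a law $p(k)$ of bounded support and mean $\kb>0$. The long range legs are paired uniformly at random, one being left over if their number is odd. The Hamiltonian is
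\begin{equation}
\mathcal H=-J_0\sum_i\sigma_i\sigma_{i+1}-\frac1{\kb}\sum_{(ij)}J_{ij}\sigma_i\sigma_j ,
\end{equation}
where $J_0>0$ and the $J_{ij}$ are independent, with a law $p_J$ on finitely many nonzero values.

We describe a bond by its value $t$, equal to $\tanh(\beta J_0)$ or $\tanh(\beta J_{ij}/\kb)$, with $\beta=1/T$. For type $s$ we put $a_s=\E t$ and $b_s=\E t^2$. The mean numbers of legs per site are $d_0=2$ and $d_1=\kb$. With $M=N^{-1}\sum_i\sigma_i$, define
\begin{equation}
W(\sigma)=\prod_{\rm bonds}(1+t_{ij}\sigma_i\sigma_j),\qquad
F_N(H)=\frac1N\E\log\sum_\sigma W(\sigma)\rme^{NHM}.
\end{equation}
Brackets denote Gibbs averages over independent replicas $\sigma^1,\sigma^2,\dots$, with overlaps $R_{12}=N^{-1}\sum_i\sigma_i^1\sigma_i^2$, and $H=0$ unless stated otherwise. The spontaneous magnetization and the Edwards--Anderson parameter are
\begin{equation*}
m^+=\lim_{H\downarrow0}\limsup_{N}F_N'(H),\qquad
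q_{\rm EA}=\lim_{\lambda\downarrow0}\liminf_N\frac1{\lambda N}\E\log\bra\rme^{\lambda NR_{12}}\ket ,
\end{equation*}
and $m^-$ is defined like $m^+$ with $\liminf$.

Local changes of the graph alter $\log W$ by $O(1)$. By Azuma's inequality, all log-partition functions below therefore have Gaussian tails on the scale $\sqrt N$. In particular, forbidding loops and double bonds does not affect the results.

\subsection{The triple point}

For $u=(u_0,u_1)$ and a leg $e$ of type $s$, write $u_e=u_s$. Products and quotients of such vectors are taken componentwise. Summing over distinct legs of one site and averaging over $p(k)$, put
\begin{equation*}
S(u)=\E\sum_eu_e,\quad S(u,v)=\E\sum_{e\ne e'}u_ev_{e'},\quad
S(u,v,w)=\E\!\!\sum_{e,e',e''\ {\rm distinct}}\!\!u_ev_{e'}w_{e''}.
\end{equation*}
The corresponding sums over the remaining legs of a site, seen from a leg of type $s$, are $B(u)_s$ and $B(u,v)_s$. They are defined by $S(wB(u))=S(w,u)$ and $S(wB(u,v))=S(w,u,v)$ for all $w$.

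A \emph{triple point} $(J_0^*,T^*)$ is a point at which there are positive vectors $\alpha,\gamma$ with
\begin{equation}\label{triple}
\alpha=a^*B(\alpha),\qquad \gamma=b^*B(\gamma),\qquad S(\alpha)=S(\gamma)=1 .
\end{equation}
Eliminating $\alpha$ and $\gamma$ gives the P--F and P--SG bifurcation conditions of \cite{WNH}:
\begin{equation*}
\Big[\kb(\rme^{2\beta J_0}-1)+\frac{\E k(k-1)}{\kb}\Big]a_1=1=
\Big[2\kb\sinh^2(\beta J_0)+\frac{\E k(k-1)}{\kb}\Big]b_1 .
\end{equation*}
Fix a triple point and let $U=S(\alpha,\alpha,\gamma)$, $V=S(\gamma,\gamma,\gamma)$ and $\kappa=U/(2V)$. All three are positive. For a point $(J_0,T)$ at a small distance $\ep>0$ from it, define
\begin{equation}\label{xy}
x=\frac1U\sum_sd_s\alpha_s^2\Big(\frac1{a_s^*}-\frac1{a_s}\Big),\qquad
y=\frac1{2V}\sum_sd_s\gamma_s^2\Big(\frac1{b_s^*}-\frac1{b_s}\Big).
\end{equation}
Both are $O(\ep)$. With $x_+=\max(x,0)$, set
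\begin{equation}
m_0=\sqrt{x_+\,(x-y)_+/\kappa}.
\end{equation}

\subsection{The magnetization near the triple point}

\begin{theorem}\label{T1}
For every $\delta>0$ and all sufficiently small $\ep$,
\begin{equation*}
\lim_{N\to\infty}\E\big\bra \mathbf 1\{\,\big||M|-m_0\big|>\delta\ep\,\}\big\ket=0 .
\end{equation*}
\end{theorem}

\begin{theorem}\label{T2}
Suppose that all bond values at the triple point satisfy $|t|<1/2$. There is a constant $C$ such that, for all sufficiently small $\ep$,
\begin{equation*}
|(m^\pm)^2-m_0^2|\le C\ep^3,\qquad q_{\rm EA}\ge\max(x,y)-C\ep^2 .
\end{equation*}
If moreover $x\le y_+-C\ep^2$, then $\limsup_NF_N'(H)\le CH/\ep^2$ for small $H>0$. In that case $m^+=0$, and $\E\bra M^2\ket\to0$ in zero field.
\end{theorem}

Constants in $C$ and $O(\cdot)$ depend only on $p$, $p_J$ and the triple point. We fix a bound $\tb<1$ on $|t|$ near that point, with $\tb<1/2$ for theorem~\ref{T2}.

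\section{Order parameters at the triple point}

From now on the short range legs are also paired uniformly at random. This produces $O(\log N)$ cycles on average. Splicing them into one ring changes $O(\log N)$ bonds and gives the original model with a random labelling. The two models therefore have the same free energies, up to $o(1)$.

An expansion is useful only if the order parameters do not jump at the triple point. We exclude a jump by a restricted second moment calculation. Let $M_k$ and $R_k$ be the magnetization and the overlap of the sites with $k_i=k$, for $p(k)>0$.

\begin{lemma}\label{L1}
At the triple point, for each $\delta>0$ there is $c>0$ such that, with probability tending to one, the event $\max_k\max(|M_k|,|R_k|)>\delta$ has Gibbs probability at most $\rme^{-cN}$.
\end{lemma}

\begin{proof}
Condition on a typical degree sequence. Suppose that $n$ legs carry colours with empirical law $\nu$ and are paired uniformly. For a symmetric kernel $\psi>0$, Stirling's formula gives, uniformly in $\nu$,
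\begin{equation*}
\E\prod_{\rm pairs}\psi=\rme^{n\Phi/2+o(n)},\qquad
\Phi=\max_\Gamma\Big[\int\log\psi\,\rmd\Gamma-{\rm KL}(\Gamma\,|\,\nu\otimes\nu)\Big].
\end{equation*}
Here $\Gamma$ ranges over symmetric laws with marginals $\nu$, KL is relative entropy, and $\Phi$ is continuous in $\nu$.

Write $\Phi_a(m)$ for the case $\psi=1+a\sigma\sigma'$, with $0<a<1$ and mean spin $m$. The maximizer is proportional to $\psi\,\rme^{\theta(\sigma+\sigma')}$, where $\ath m=\theta+u$ and $u=\ath(a\tanh\theta)$. Also $\Phi_a(0)=0$ and $\Phi_a'(m)=2u$. Since $u<a\theta$ for $\theta>0$,
\begin{equation}\label{Phi}
\Phi_a(m)<\frac{2a}{1+a}I(m)\quad(m\ne0),\qquad
I(m)=\int_0^m\!\ath=\sum_{n\ge1}\frac{m^{2n}}{2n(2n-1)} .
\end{equation}

Let $\mathsf E_0$ and $\mathsf E_1$ be the averages over $p(k)$ and $kp(k)/\kb$, and let $A(k)=2\alpha_0+k\alpha_1$. By (\ref{triple}), $\mathsf E_sA=\alpha_s+B(\alpha)_s=\alpha_s(1+a_s)/a_s$. For any $f(k)$, Cauchy--Schwarz then gives
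\begin{equation*}
\sum_s\frac{d_sa_s}{1+a_s}(\mathsf E_sf)^2\le\sum_sd_s\alpha_s\mathsf E_s(f^2/A)=\mathsf E_0f^2 .
\end{equation*}
Apply this to $f=|m_k|^n$ for each $n$ and use (\ref{Phi}). It follows that
\begin{equation*}
\mathcal I_a(m)=\mathsf E_0I(m_k)-\tfrac12\sum_sd_s\Phi_{a_s}(\mathsf E_sm_k)
\end{equation*}
is strictly positive unless all $m_k$ vanish. The same holds for $\mathcal I_b$, with $\gamma$ in place of $\alpha$.

The mean total weight of the configurations with $M_k=m_k$ is $2^N\rme^{-N\mathcal I_a(m)+o(N)}$. For two replicas $\sigma,\tau$ the kernel is $1+a_s(\sigma\sigma'+\tau\tau')+b_s\sigma\tau\sigma'\tau'$. Suppose that both replicas have all $M_k=0$. Under $\nu\otimes\nu$, given $\sigma\tau$ and $\sigma'\tau'$, the spins $\sigma,\sigma'$ are then independent and uniform, and the kernel has conditional mean $1+b_s\sigma\tau\sigma'\tau'$. The chain rule for KL and Jensen's inequality give $\Phi\le\Phi_{b_s}(\mathsf E_sR_k)$. Such pairs with $R_k=r_k$ thus have mean total weight at most $4^N\rme^{-N\mathcal I_b(r)+o(N)}$.

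Restrict the partition function to configurations that are balanced, up to parity, in every degree class. Its mean is $2^N\rme^{o(N)}$ and its second moment is $4^N\rme^{o(N)}$. The Paley--Zygmund inequality and concentration give $\sum_\sigma W\ge2^N\rme^{-o(N)}$ with high probability. Markov's inequality now proves the claim for $M_k$, for every $\delta$. By continuity of $\Phi$, the two-replica bound holds with an arbitrarily small loss in the exponent when all $|M_k|$ are small enough. This proves the claim for $R_k$.
\end{proof}

The conclusion survives, with a smaller $c$, if $\log W$ is changed uniformly by at most $cN/8$. It therefore holds near the triple point, and under the small modifications made next.

\section{Exact cavity equations}

In sections 4--6, $\ep$ may be any small number not less than the distance to the triple point.

\subsection{An auxiliary model with cavities}

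Fix $0<\eta\le\ep^4$ and put $\zeta=\eta^2$. We shall let $N\to\infty$ first and $\eta\to0$ afterwards, and all estimates are uniform in $\eta$. We modify the model in four ways.

\begin{enumerate}
\item Each bond is independently deleted with probability $\zeta$, or reversed in sign with probability $\zeta$. Let $P_s(t)$ be the resulting law of its value, so that $P_s(0)=\zeta$. The legs of deleted bonds are \emph{cavities}, and we forget how they were paired. The relative change $O(\zeta)$ in $a_s$ and $b_s$ is absorbed in the error terms below.
\item We add $\eta\sum_ig_i\sigma_i$ to $\log W$. The $g_i=\pm1$ are independent with mean $1/2$.
\item We add $-N\Lambda(M-\mu)^2/2$, with $|\mu|\le\ep$. We take $\Lambda=\sqrt\ep$ for theorem~\ref{T1} and $\Lambda=0$ for theorem~\ref{T2}.
\item We add the perturbation
\begin{equation*}
N^{1/3}\sum_{n\ge1}2^{-n}\lambda_nG_n(\sigma)+N^{-1/4}\sum_{j\ge1}c_j\lambda_j'\sum_i\varphi_j(i)\sigma_i ,\qquad \lambda_n,\lambda_j'\in[1,2].
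\end{equation*}
The $G_n$ are independent Gaussian processes with covariance $R_{12}^n$. The $\varphi_j$ list the indicators of all finite rooted neighbourhoods, including leg numbers, bond values and fields. The $c_j>0$ are summable, and so small that changing one bond or field alters the second sum by $O(N^{-1/4})$.
\end{enumerate}

The perturbation is uniformly $o(N)$. By the standard convexity and integration by parts arguments \cite[chapter 3]{PaBook}, its coefficients can be chosen, depending on $N$, so that two properties hold. First, each $N^{-1}\sum_i\varphi_j(i)\sigma_i$ concentrates about a constant under $\E\bra\cdot\ket$. Second, every limit of the overlap array obeys the Ghirlanda--Guerra identities \cite{GG}.

We use three known consequences of these identities \cite[chapter 2]{PaBook}, writing $\mathcal P$ for the law of $R_{12}$:
\begin{itemize}
\item given $R_{12}=r$, the overlap $R_{13}$ has law $(\mathcal P+\delta_r)/2$;
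\item $R_{12}\ge0$ (Talagrand's positivity principle);
\item the minimum of $R_{12},R_{13},R_{23}$ is attained at least twice (ultrametricity \cite{PaUltra}).
\end{itemize}

A \emph{weight} is a function $\nu(i)=\varphi(i)/N$ on sites or on cavities, where $\varphi$ depends on a neighbourhood of bounded depth. For a finite set $A$ of replicas put
\begin{equation}
Q_A^\nu=\sum_i\nu(i)\prod_{\ell\in A}\sigma_i^\ell .
\end{equation}
Every sequence of sizes has a subsequence along which all these variables converge jointly in law. We work with any such limit. Then $Q_1^\nu$ and $M$ are constants, and we write
\begin{equation*}
q=\E R_{12},\qquad h=\Lambda(\mu-M).
\end{equation*}
Let $\E_n$ be the conditional expectation given all $Q_A^\nu$ with $A\subset[n]=\{1,\dots,n\}$. Let $\nu_s$ be the uniform weight of limiting mass one on the cavities of type $s$, and abbreviate $Q^s=Q^{\nu_s}$.

\subsection{Graph iterations}

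As in \cite{COP}, the fluctuating number of cavities makes the ensemble invariant under the addition of a bond. Let $\nu$ be a weight on sites at which a specified leg of type $s$ is a cavity. Let $\pi$ be a weight on cavities of type $s$, and let $t\ne0$ have $P_s(t)>0$. If the specified leg of $i$ is joined to a leg $i'$ by a bond of value $t$, put
\begin{equation}\label{stardef}
(\nu\star_t\pi)(i)=\frac{N\zeta^2d_s}{P_s(t)}\,\nu(i)\,\pi(i'),
\end{equation}
where $\nu$ and $\pi$ are evaluated with that bond removed. Otherwise put $(\nu\star_t\pi)(i)=0$.

Given the numbers of bonds of each type and value, the graph is uniformly distributed. Joining two random cavities by a bond of value $t$ gives the uniform graph with one more such bond, and the new bond is uniform among those of its kind. The numbers are multinomial, so this shift costs $o(1)$ in total variation. There are asymptotically $Nd_sP_s(t)$ directed bonds of this kind and $Nd_s\zeta$ cavities, which accounts for the prefactor in (\ref{stardef}).

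The new bond multiplies $W$ by $1+t\sigma_i\sigma_{i'}$. It changes the perturbation and each $Q_A$ by $o(1)$. Hence, for any continuous function $f$ of finitely many overlaps of the first $n$ replicas,
\begin{equation}\label{cav}
\E\bra fQ_{[n]}^{\nu\star_t\pi}\ket=\E\sum_{i,i'}\nu(i)\pi(i')
\frac{\bra f\prod_{\ell\le n}(\sigma_i^\ell+t\sigma_{i'}^\ell)\ket}{(1+t\bra\sigma_i\sigma_{i'}\ket)^n}+o(1).
\end{equation}
Expand the denominator, using new replicas $D_j=\{n+1,\dots,n+j\}$. In the limit we get the absolutely convergent series
\begin{equation}\label{series}
Q_{[n]}^{\nu\star_t\pi}=\sum_{A\subset[n]}\sum_{j\ge0}\binom{n+j-1}{j}(-1)^jt^{|A|+j}\,
\E_n\big[Q^\nu_{([n]\setminus A)\cup D_j}\,Q^\pi_{A\cup D_j}\big].
\end{equation}
For $t=0$ we use (\ref{series}) as the definition, so that $\nu\star_0\nu_s=\nu$.

The iteration starts from the uniform weight $\iota_g$ on isolated sites of a given degree with field sign $g$. For this weight
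\begin{equation}\label{iso}
Q_A^{\iota_g}=\tanh^{|A|}(h+\eta g).
\end{equation}
Indeed, $M$ concentrates, so modification (iii) acts on one spin as a field $h$. Removing that spin from the Gaussian perturbation changes the covariance by $O(N^{-1/3})$, which by Gaussian interpolation has no effect in the limit.

A \emph{star} is the uniform weight on the sites with given degree, field sign $g$ and values $(t_e)$ on their legs. By (\ref{stardef}) it arises from $\iota_g$ by applying $\star_{t_e}\nu_{s(e)}$ at each leg, in any order. Sites on short cycles have vanishing mass and can be ignored. The uniform weight on all sites is the mixture of stars with $k\sim p$ and independent $g$ and $t_e\sim P_{s(e)}$. The weight $\nu_s$ is the same mixture seen from a leg of type $s$, with value $0$ on that leg. This closes the equations.

\subsection{The cavity overlaps are small}

For a probability weight $\nu$, sample sites independently from $\nu$ and apply the Aldous--Hoover theorem to the limiting array of spins, as in \cite{PaSpin}. This gives $Q_A^\nu=\int_0^1\prod_{\ell\in A}\bar\sigma_\ell(\xi)\,\rmd\xi$, with conditionally independent and identically distributed random functions $|\bar\sigma_\ell|\le1$.

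Almost surely $\bar\sigma_1$ lies in the support of its conditional law in $L^n$, so $n$ independent copies are all close to it with positive probability. For even $n$ this gives $\int\bar\sigma_1^n\le\esup Q^\nu_{[n]}$. By H\"older's inequality,
\begin{equation}\label{holder}
|Q_A^\nu|\le\esup Q^\nu_{[n]}\qquad(n\ {\rm even},\ |A|\ge n).
\end{equation}

\begin{lemma}\label{L2}
The quantity $z=\ep+|h|+\max_s(|Q_1^s|+\esup Q^s_{12})$ tends to zero with $\ep$, uniformly in $\eta$, $\mu$ and the chosen limit.
\end{lemma}

\begin{proof}
We have $|h|\le2\sqrt\ep$. The mixture $\sum_tP_s(t)\,\nu_s\star_t\nu_s$ is the uniform weight on all legs of type $s$. By lemma~\ref{L1}, its $|Q_1|$ and $|Q_{12}|$ are at most any given $\delta$ once $\ep$ is small.

Let $\bar q=\esup Q_{12}^s$. In (\ref{cav}) with $n=2$, take for $f$ a nonnegative function of $Q^s_{12}$ with positive mean that vanishes below $\bar q-\delta'$. Where $f>0$ we have $\int(\bar\sigma_1-\bar\sigma_2)^2\le2\delta'$. On the right-hand side, $f$ multiplies
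\begin{equation*}
\iint\frac{[\bar\sigma_1(\xi)+t\bar\sigma_1(\xi')][\bar\sigma_2(\xi)+t\bar\sigma_2(\xi')]}{[1+t\chi(\xi,\xi')]^2}\,\rmd\xi\,\rmd\xi'
\ge\frac{(1-\tb)^2}4\,\bar q-O(\sqrt{\delta'}),
\end{equation*}
where $\chi\in[-1,1]$ represents $\bra\sigma_i\sigma_{i'}\ket$. Averaging over $t$ and letting $\delta'\to0$ gives $\bar q\le C\delta$. For $n=1$, equations (\ref{series}) and (\ref{holder}) give $(1+a_s)|Q^s_1|\le\delta+O(\bar q+\zeta)$.
\end{proof}

\section{Expansion around the triple point}

\subsection{Equations for the magnetization and the overlap}

By (\ref{series})--(\ref{holder}) and induction on the number of legs, every star has $|Q_A|\le Cz$, uniformly over $A\ne\emptyset$. For $n\le4$, attaching a leg therefore adds $t^nQ^s_{[n]}+O(z^2)$ to $Q_{[n]}$. For $n=3,4$ the vector $Q_{[n]}=(Q^0_{[n]},Q^1_{[n]})$ thus obeys
\begin{equation}\label{contr}
Q_{[n]}=B\big((\E t^n)\,Q_{[n]}\big)+O(z^2).
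\end{equation}
For every $n\ge3$ we have $|\E t^n|\le\tb\,b$. By (\ref{triple}), the linear map in (\ref{contr}) is then a contraction, by a factor $\tb(1+O(\ep))$, in the norm $\max_s|u_s|/B(\gamma)_s$. Hence $Q^s_{[3]}$ and $Q^s_{[4]}$ are $O(z^2)$. By (\ref{holder}), the weights $\nu_s$ and all stars satisfy
\begin{equation}\label{sizes}
|Q_A|\le Cz\quad(|A|\ge1),\qquad |Q_A|\le Cz^2\quad(|A|\ge3).
\end{equation}

For $n=1,2$, only terms with $j\le1$ in (\ref{series}) now exceed $O(z^3)$. For a star $\nu$,
\begin{align*}
Q_1^{\nu\star_t\nu_s}&=Q_1^\nu+tQ_1^s-tQ_1^s\,\E Q^\nu_{12}-t^2Q_1^\nu\,\E Q^s_{12}+O(z^3),\\
Q_{12}^{\nu\star_t\nu_s}&=Q_{12}^\nu+t^2Q_{12}^s+2tQ_1^\nu Q_1^s-2t^2\,\E_2[Q^\nu_{13}Q^s_{23}+Q^\nu_{23}Q^s_{13}]+O(z^3).
\end{align*}
Put $u_s=a_sQ_1^s$ and $v_s^{12}=b_sQ^s_{12}$. Iterating over the legs and averaging gives, almost surely,
\begin{align}
u/a-B(u)&=h-B(\E v^{12},u)+O(z^3+z|h|),\label{ueq}\\
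v^{12}/b-B(v^{12})&=B(u,u)-2\,\E_2B(v^{13},v^{23})+O(z^3+z|h|).\label{veq}
\end{align}
In the same way $M=S(u)+O(z^2+|h|)$ and $R_{12}=S(v^{12})+O(z^2)$.

The map $u\mapsto u/a^*-B(u)$ has kernel spanned by $\alpha$, and $S(\alpha B(u))=S(u\alpha/a^*)$. Therefore $u/a-B(u)=w$ implies
\begin{equation}\label{proj}
\begin{aligned}
u&=S(u)\,\alpha+O(\ep|u|+|w|),\\
-Ux\,S(u)&=S(\alpha w)+O(\ep^2|u|+\ep|w|).
\end{aligned}
\end{equation}
The same holds with $b,\gamma,2Vy$ in place of $a,\alpha,Ux$.

Applied to (\ref{ueq}), the second line gives $h=O(z^2)$. The first line then gives
\begin{equation}\label{align}
u=M\alpha+O(z^2),\qquad v^{12}=R_{12}\gamma+O(z^2).
\end{equation}
Insert these in the right-hand sides of (\ref{ueq}) and (\ref{veq}) and project again. With $\Xi(r)=\E[R_{13}R_{23}\,|\,R_{12}=r]$ we obtain
\begin{align}
UM(q-x)&=h+O(z^3),\label{Meq}\\
\Xi(r)-yr&=\kappa M^2+O(z^3)\qquad\mbox{for $\mathcal P$-almost every }r.\label{Req}
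\end{align}

\subsection{Solution for an arbitrary overlap distribution}

Let $f_r(r')=r'^2/2$ for $r'\le r$ and $f_r(r')=rr'-r^2/2$ for $r'\ge r$. If $R_{12}=r$, ultrametricity gives $R_{13}R_{23}=f_r(R_{13})+f_r(R_{23})$. The Ghirlanda--Guerra identity then gives
\begin{equation*}
\Xi(r)=\int f_r\,\rmd\mathcal P+r^2/2 .
\end{equation*}
This function is continuous, so (\ref{Req}) holds on the whole support of $\mathcal P$. Let $0\le r_{\min}\le q\le r_{\max}$ be the extreme points of the support. We have $\Xi(r_{\min})=r_{\min}q$ and $\Xi(r)\ge\max(rq,r^2/2)$. Hence
\begin{equation}\label{sand}
\kappa M^2=r_{\min}(q-y)+O(z^3),\qquad \kappa M^2\ge r_{\max}(q-y)-Cz^3,
\end{equation}
and $r_{\max}\le C(\ep+|M|+z^{3/2})$. With (\ref{align}) and lemma~\ref{L2}, the last bound gives $z\le C(\ep+|M|)$.

We claim that
\begin{equation}
z=O(\ep).
\end{equation}
This is clear if $|M|\le\ep$. Otherwise $z\le C|M|$, and $hM\le0$ because $|\mu|\le\ep$. Multiplying (\ref{Meq}) by $M$ gives $q\le C(\ep+z^2)$. Then (\ref{sand}) gives $z^2\le CM^2\le C(\ep^2+z^3)$, and the claim follows from lemma~\ref{L2}.

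If $q\ge y$, then $q(q-y)$ lies between $r_{\min}(q-y)$ and $r_{\max}(q-y)$. If $q-y=O(\ep^2)$, all three are $O(\ep^3)$. So (\ref{sand}) shows that
\begin{equation}\label{state}
q\ge y-O(\ep^2)\quad\mbox{implies}\quad\kappa M^2=q(q-y)+O(\ep^3).
\end{equation}
The shape of $\mathcal P$, and with it the level of RSB, has dropped out.

\subsection{The free energy at given magnetization}

\begin{proof}[Proof of theorem~\ref{T1}]
Take $\Lambda=\sqrt\ep$ and define
\begin{equation*}
\hat q(m)=\frac y2+\sqrt{\frac{y^2}4+\kappa m^2},\qquad
\mathcal L(\mu)=U\int_0^\mu m\,[\hat q(m)-x]\,\rmd m .
\end{equation*}
On $[0,\infty)$ the function $\hat q$ increases strictly from $y_+$. The only minimizers of $\mathcal L$ are therefore $\pm m_0$.

Since $h=O(\ep^2)$, we have $M=\mu+O(\ep^{3/2})$. If $M^2$ exceeds a large multiple of $\ep^3$, then (\ref{sand}) forces $q>y$, and (\ref{state}) gives $q=\hat q(M)+O(\ep^{3/2})$. If not, $M$ and $\mu$ are $O(\ep^{3/2})$. In both cases (\ref{Meq}) becomes
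\begin{equation*}
h=\mathcal L'(\mu)+O(\ep^{5/2}).
\end{equation*}

Now consider the model with modification (iii) alone:
\begin{equation*}
\Psi_N(\mu)=\frac1N\E\log\sum_\sigma W(\sigma)\rme^{-N\Lambda(M-\mu)^2/2}.
\end{equation*}
These functions are uniformly Lipschitz on $[-1,1]$, and $\Psi_N+\Lambda\mu^2/2$ is convex. Let $\Psi$ be a subsequential limit. With its perturbation coefficients held fixed, the auxiliary free energy has the same convexity and lies within $C\eta+o(1)$ of $\Psi_N$. Its limiting $\mu$-derivative is $-h$. Letting $\eta\to0$ gives $\Psi'=-\mathcal L'+O(\ep^{5/2})$ wherever $\Psi$ is differentiable in $[-\ep,\ep]$. Since $\Psi_N(m_0)\le F_N(0)$, for $|\mu|,m_0\le\ep$ we obtain
\begin{equation}\label{landau}
\limsup_N[\Psi_N(\mu)-F_N(0)]\le\mathcal L(m_0)-\mathcal L(\mu)+C\ep^{7/2}.
\end{equation}

Let $\ep_1$ be the actual distance to the triple point, so that $m_0\le C\ep_1$. Suppose that $||\mu|-m_0|\ge\delta\ep_1$, and choose $\ep=\max(\ep_1,|\mu|,m_0)$. Then $||\mu|-m_0|/\ep$ is bounded below in terms of $\delta$. The function $\mathcal L$ is continuous and homogeneous of degree three in $(\mu,x,y)$. By compactness, $\mathcal L(\mu)-\mathcal L(m_0)\ge c(\delta)\ep^3$.

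Thus (\ref{landau}) is negative whenever $\ep_1$ and $|\mu|$ are at most some $\mu_0(\delta)>0$. By concentration, each such $\mu$ has a neighbourhood in which $M$ lies with exponentially small Gibbs probability. Finitely many of these neighbourhoods cover the set of such $\mu$. For small $\ep_1$, lemma~\ref{L1} excludes $|M|>\mu_0$.
\end{proof}

\section{Linear response in the spin glass phase}

Additive errors such as the one in (\ref{Meq}) cannot show that $M$ vanishes. We need errors proportional to the signal itself. Throughout this section $\Lambda=h=0$ and $\tb<1/2$.

\subsection{Transmission through one bond}

A \emph{signal} $\pi$ is either a weight on cavities with $Q^\pi_\emptyset=0$, or the odd part $\nu_s^{\rm o}$ of $\nu_s$. The odd part puts mass $\pm\nu_s(i)/2$ on $\pm\sigma_i$. Its overlaps equal $Q_A^s$ for odd $|A|$ and vanish otherwise. Equations (\ref{cav}) and (\ref{series}) hold for it, with
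\begin{equation*}
\nu\star_t\nu_s^{\rm o}=\tfrac12(\nu\star_t\nu_s-\nu\star_{-t}\nu_s).
\end{equation*}
We measure signals by
\begin{equation*}
\omega_n(\pi)^2=\E(Q^\pi_{[n]})^2,\qquad\|\pi\|^2=\sum_{n\ge1}2^{-n}\omega_n(\pi)^2 .
\end{equation*}

\begin{lemma}\label{L3}
Let $\nu$ be a mixture of stars, $\pi$ a signal and $\pi'=\nu\star_t\pi$. Then
\begin{gather}
\sum_n(1-\tb)^n\omega_n(\pi')^2\le\|\pi\|^2/\tb,\label{tail}\\
\big[\E(Q^{\pi'}_{[n]}-t^nQ^\pi_{[n]})^2\big]^{1/2}\le C_n\ep\|\pi\|,\label{diag}\\
Q_1^{\pi'}=t\,(1-\E Q^\nu_{12})\,Q_1^\pi+O\big(\ep\,\omega_2(\pi)+\ep\,\omega_3(\pi)+\ep^2\|\pi\|\big).\label{first}
\end{gather}
\end{lemma}

\begin{proof}
In (\ref{series}) the term with $A=\emptyset$ and $j=0$ vanishes. In the other terms use (\ref{sizes}) for $Q^\nu$, and $\omega_l(\pi)\le2^{l/2}\|\pi\|$. The resulting series converge because $\sqrt2\,\tb<1$, which proves (\ref{diag}). For $n=1$ take expectations. An overlap of $\pi$ with $l$ replicas is multiplied by one of $\nu$ with $l\pm1$ replicas. The latter is $O(\ep)$ for $l=2,3$ and $O(\ep^2)$ for $l\ge4$. This proves (\ref{first}).

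The bound (\ref{tail}) is an estimate for a linear fractional map, of the kind studied in \cite{Ju}. We prove it directly at finite $N$. Regard spins as unit vectors in $L^2$ of the Gibbs measure, with norm $|\cdot|$, and $\pi$ as a signed measure on such vectors. Fix a site $i$ and write $\sigma=\chi\sigma_i+\sigma^\perp$ with $\chi=\bra\sigma_i\sigma\ket$. The map in (\ref{cav}) is
\begin{equation*}
\Theta_i(\sigma)=\frac{\sigma_i+t\sigma}{1+t\chi}=\sigma_i+\frac{t\sigma^\perp}{1+t\chi}.
\end{equation*}
Put $\Delta_{jl}=|\int(\sigma^\perp)^{\otimes j}\chi^l\,\rmd\pi|$ and $Y_j=|\int(\sigma^\perp)^{\otimes j}(1+t\chi)^{-j}\,\rmd\pi|$. By orthogonality,
\begin{equation*}
\bra(Q^\pi_{[n]})^2\ket=\sum_{j+l=n}\binom nj\Delta_{jl}^2,\qquad
\Big|\int\Theta_i^{\otimes n}\rmd\pi\Big|^2=\sum_{j\le n}\binom njt^{2j}Y_j^2 .
\end{equation*}
The binomial series and Cauchy--Schwarz give
\begin{equation*}
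Y_j^2\le\Big[\sum_l\binom{j+l-1}l\tb^{\,l}\Delta_{jl}\Big]^2\le(1-\tb)^{-j}\sum_l\binom{j+l}l\tb^{\,l}\Delta_{jl}^2 .
\end{equation*}
Since $\sum_n\binom nj(1-\tb)^n=(1-\tb)^j/\tb^{\,j+1}$, we find
\begin{equation*}
\sum_{n\ge0}(1-\tb)^n\Big|\int\Theta_i^{\otimes n}\rmd\pi\Big|^2
\le\frac1{\tb}\sum_{j,l}\binom{j+l}l\tb^{\,j+l}\Delta_{jl}^2
=\frac1{\tb}\sum_{n\ge0}\tb^{\,n}\bra(Q^\pi_{[n]})^2\ket .
\end{equation*}
Taking $f=Q^{\pi'}_{[n]}$ in (\ref{cav}) and applying Cauchy--Schwarz gives
\begin{equation*}
\omega_n(\pi')^2\le\liminf_N\E\sum_i\nu(i)\Big|\int\Theta_i^{\otimes n}\rmd\pi\Big|^2 .
\end{equation*}
Fatou's lemma and $\tb<1/2$ now give (\ref{tail}).
\end{proof}

By (\ref{tail}), the terms $n>L$ contribute at most $C(2-2\tb)^{-L}\|\pi\|^2$ to $\|\pi'\|^2$. This is small for large $L$ precisely because $\tb<1/2$.

\subsection{A lower bound on the mean overlap}

The response of a spin to distant random fields cannot grow with the distance. This is the idea behind the usual stability criterion on trees \cite{Th}. Here it gives an inequality for the full Gibbs measure.

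\begin{lemma}\label{L4}
$q\ge y-C\ep^2$.
\end{lemma}

\begin{proof}
Call a signal \emph{aligned} if $\|\pi\|\le\omega_1$ and $\omega_n\le K\ep\,\omega_1$ for $2\le n\le L$. We first show that, for suitable constants $L\ge3$ and $K$, alignment passes from $\pi$ to $\pi'=\nu\star_t\pi$ when $t\ne0$. The nonzero values of $|t|$ are bounded below, so (\ref{first}) gives
\begin{equation}\label{mult}
Q_1^{\pi'}=tQ_1^\pi\,[1-\E Q^\nu_{12}+O(K\ep^2)].
\end{equation}
For small $\ep$ this implies $\omega_1'\ge\frac34|t|\omega_1$, where primes refer to $\pi'$. By (\ref{diag}), $\omega_n'\le(|t|K/2+C_n)\ep\,\omega_1$ for $2\le n\le L$. This is at most $K\ep\,\omega_1'$ if $K$ is large, given $L$. Finally,
\begin{equation*}
\|\pi'\|^2\le\big[\tfrac12+K^2\ep^2+C(2-2\tb)^{-L}\big]\omega_1'^2 .
\end{equation*}
So $\pi'$ is aligned if we choose first $L$ large, then $K$ large, then $\ep$ small.

Consider paths of $r$ bonds that start at a site with a marked cavity and end at a site with no other bonds. A \emph{path type} $\tau$ records the marked leg and the degrees, leg numbers and bond values along the path. Let $P_\tau$ be the limiting fraction of sites at which such a path starts. Define
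\begin{equation*}
\pi_\tau(i)=\frac{8\,(g_{\rm end}-1/2)}{3NP_\tau}\,\mathbf 1\{\mbox{a path of type $\tau$ starts at }i\},
\end{equation*}
where $g_{\rm end}$ is the field sign at the last site. For $r=0$ this is $\iota_+-\iota_-$, which is aligned by (\ref{iso}) and has $Q_1>0$.

Extend $\tau$ to $\tau'$ by a new first site of degree $k$ with marked leg $e$, attached through its leg $e'$ by a bond of value $t$. Then
\begin{equation*}
P_{\tau'}=p(k)P_{s(e')}(t)P_\tau/d_{s(e')},\qquad\pi_{\tau'}=\nu\star_t\pi_\tau ,
\end{equation*}
where $\nu$ is uniform on sites of degree $k$ with cavities at $e$ and $e'$. Hence every $\pi_\tau$ is aligned. By the expansion leading to (\ref{align}), $\E Q^\nu_{12}=q\sum_{e''\ne e,e'}\gamma_{e''}+O(\ep^2)$.

Let $X^{(r)}_s=(b_s/d_s)\sum_\tau P_\tau(Q_1^{\pi_\tau})^2$, summed over types of length $r$ whose marked leg has type $s$. By (\ref{mult}),
\begin{equation}\label{grow}
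X^{(r+1)}\ge(1-C\ep^2)\,b\,\big[B(X^{(r)})-2qB(\gamma,X^{(r)})\big].
\end{equation}

On the other hand, take two different types with the same length and marked leg. At a site with a tree-like neighbourhood, they are either incompatible or end at different sites, whose centred fields are independent. The functions $N\sqrt{P_\tau}\,\pi_\tau$ are therefore asymptotically orthogonal under the uniform measure on sites, each with squared norm $16/3$. Bessel's inequality, applied to $i\mapsto\sigma_i$, shows that $X^{(r)}$ is bounded uniformly in $r$.

For small $\ep$ the matrix $v\mapsto b[B(v)-2qB(\gamma,v)]$ is nonnegative and irreducible, with Perron root $\lambda=1+O(\ep)$. Since $X^{(0)}>0$, boundedness and (\ref{grow}) force $\lambda\le1+C\ep^2$. Apply the $b$ version of (\ref{proj}) to the Perron vector $v$ with $S(v)=1$, for which $w=(1-\lambda)v/b-2qB(\gamma,v)$. The result is
\begin{equation*}
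2V(q-y)=(1-\lambda)\,S(\gamma^2/b)+O(\ep^2)\ge-C\ep^2 .\qedhere
\end{equation*}
\end{proof}

\subsection{The odd overlaps}

\begin{lemma}\label{L5}
$UM(q-x)=\eta/2+O(\ep^2|M|+\ep\eta)$.
\end{lemma}

\begin{proof}
Write $Q^{g,\mathbf t}$ for the star with field sign $g$ and leg values $\mathbf t=(t_e)$. By (\ref{series}), (\ref{iso}) and induction, $Q_{[n]}^{-g,-\mathbf t}=(-1)^nQ_{[n]}^{g,\mathbf t}$. For odd $n$, the symmetric average over $g$ thus changes sign when all $t_e$ are reversed. Reversing them one at a time gives
\begin{equation}\label{tele}
\tfrac34Q_{[n]}^{+,\mathbf t}+\tfrac14Q_{[n]}^{-,\mathbf t}
=\sum_eQ_{[n]}^{\nu^{(e)}\star_{t_e}\nu^{\rm o}_{s(e)}}+\tfrac14\big(Q_{[n]}^{+,\mathbf t}-Q_{[n]}^{-,\mathbf t}\big).
\end{equation}
Here $\nu^{(e)}$ is the star with symmetric $g$, a cavity at $e$, and reversed values on the legs before $e$.

To bound the last term, test it against a function $f$ of the overlaps. By symmetry among sites, we may condition site $1$ to have the given degree and leg values, and compare $g_1=1$ with $g_1=-1$. Up to $o(1)$, the conditioning does not change the law of the overlaps, and the two $n$-replica Gibbs measures have density ratio within $\rme^{\pm4n\eta}$. Hence $|Q_{[n]}^{+,\mathbf t}-Q_{[n]}^{-,\mathbf t}|\le\rme^{4n\eta}-1$. For $n=1$ the difference is the limit of $2\eta\,\E(1-\bra\sigma_1\ket^2)+O(\eta^2)$, which is $2\eta+O(\ep\eta)$ by (\ref{sizes}).

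Let $\Omega=\max_s\|\nu_s^{\rm o}\|\le1$, and average (\ref{tele}) over the stars that make up $\nu_s$. For odd $n\ge3$, (\ref{diag}) and the contraction in (\ref{contr}) give $\omega_n(\nu_s^{\rm o})\le C_n(\ep\Omega+\eta)$. Using (\ref{tail}) for $n>L$, we get
\begin{equation*}
\Omega^2\le C|u|^2+C_L(\ep\Omega+\eta)^2+C(2-2\tb)^{-L}\Omega^2 .
\end{equation*}
For $L$ large and then $\ep$ small, this gives $\Omega\le C(|u|+\eta)$ and $\omega_3(\nu_s^{\rm o})\le C(\ep|u|+\eta)$. Also $\omega_2(\nu_s^{\rm o})=0$.

For $n=1$, equations (\ref{tele}), (\ref{first}) and (\ref{align}) now give
\begin{equation*}
u/a-B(u)=-qB(\gamma,u)+\eta/2+O(\ep^2|u|+\ep\eta).
\end{equation*}
Averaging over all sites instead gives $M=S(u)+O(\ep|u|+\eta)$. By (\ref{proj}), $u=M\alpha+O(\ep|M|+\eta)$, and the second line of (\ref{proj}) is the assertion.
\end{proof}

\subsection{Removing the auxiliary terms}

\begin{proof}[Proof of theorem~\ref{T2}]
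Consider the auxiliary free energy with fields $H+\eta(g_i-1/2)$, as a function of $H$. It is convex, and its limiting derivative at $H=\eta/2$ is $M$. By the Jensen and Hoeffding inequalities, the centred fields change it by at most $\eta^2/2$. Since $\zeta=\eta^2$, it lies within $C\eta^2+o(1)$ of $F_N(H)$. Comparing difference quotients gives, along the chosen subsequence,
\begin{equation}\label{transfer}
F_N'(\eta/4)-C\eta-o(1)\le M\le F_N'(\eta)+C\eta+o(1).
\end{equation}
As $F_N$ is even and convex, $M\ge-C\eta$.

Since $q-x=O(\ep)$, lemma~\ref{L5} gives $|M|\ge\eta/(C\ep)$. For small $\ep$ it follows that $M>0$, and then the same lemma gives $q\ge x-C\ep^2$. With lemma~\ref{L4} and positivity of the overlap,
\begin{equation}\label{qlow}
q\ge\max(x,y,0)-C\ep^2 .
\end{equation}
Lemma~\ref{L5} also shows that
\begin{equation}\label{dich}
\mbox{either}\quad M\le C\eta/\ep^2\qquad\mbox{or}\quad|q-x|\le C\ep^2 .
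\end{equation}

By (\ref{state}) and (\ref{qlow}), $\kappa M^2=q(q-y)+O(\ep^3)\ge\kappa m_0^2-C\ep^3$. Either case of (\ref{dich}) gives the matching upper bound, since $\eta\le\ep^4$. Thus $M^2=m_0^2+O(\ep^3)$ for every limit. Letting $\eta\to0$ in (\ref{transfer}) proves the estimate for $m^\pm$.

Suppose that $y_+-x$ exceeds a large enough multiple of $\ep^2$. Then (\ref{qlow}) excludes the second case of (\ref{dich}), and (\ref{transfer}) gives the bound on $F_N'$. Hence $m^+=0$. The exponential Markov inequality and concentration then give $\E\bra M^2\ket\to0$.

Finally, Jensen's inequality gives $\E\log\bra\rme^{\lambda NR_{12}}\ket\ge\lambda Nq-o(N)$ in the auxiliary model. In the original model the left-hand side differs by at most $C\eta N+o(N)$. Use (\ref{qlow}), and let $\eta\to0$ before $\lambda\to0$.
\end{proof}

\section{Results for fixed connectivity}

Let every site have $k\ge2$ long range bonds. Let them equal $\pm J_1$, where $J_1=1/k$, with probabilities $(1\pm\rho)/2$. Put $K_s=\beta J_s$ and $t_s=\tanh K_s$. Then $a=(t_0,\rho t_1)$ and $b=(t_0^2,t_1^2)$.

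\subsection{Location of the triple point}

Now $B(\alpha)=1-\alpha$, so (\ref{triple}) reads $\alpha=a^*/(1+a^*)$ and $\gamma=b^*/(1+b^*)$, with $\sum_e\alpha_e=\sum_e\gamma_e=1$. In terms of $r=\rme^{-2K_0^*}$ these conditions are $k\alpha_1=r$ and $k\gamma_1=2r/(1+r^2)$. They give
\begin{equation*}
\rho^2=\frac{r(k-2r+kr^2)}{2(k-r)^2}.
\end{equation*}
The right-hand side increases from $0$ to $1/(k-1)$ on $0<r<1$. There is thus exactly one triple point for each $0<\rho<1/\sqrt{k-1}$.

Moreover, $J_0^*<J_1$ is equivalent to $\gamma_0<1/(k+2)$, that is, to $t_0^*<1/\sqrt{k+1}$. Evaluating $\rho$ at equality, we find
\begin{equation}\label{rhok}
J_0^*<J_1\quad\Longleftrightarrow\quad\rho>\rho_k=\frac1{2+\sqrt{k+1}},
\end{equation}
and $J_0^*=J_1$ exactly when $\rho=\rho_k$.

\subsection{The F--SG line}

Inclusion--exclusion over coinciding legs gives
\begin{equation*}
U=\sum_e\alpha_e(1-\alpha_e)(1-2\gamma_e),\qquad V=\sum_e\gamma_e(1-\gamma_e)(1-2\gamma_e).
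\end{equation*}
Use the local coordinates $\phi_s=\log(\sinh2K_s/\sinh2K_s^*)$. At the triple point, $\rmd\log t_s=\rmd\phi_s/\cosh2K_s^*=(1-2\gamma_s)\,\rmd\phi_s$. Hence (\ref{xy}) becomes
\begin{equation*}
x=c_x\phi_0+(1-c_x)\phi_1+O(\ep^2),\qquad y=c_y\phi_0+(1-c_y)\phi_1+O(\ep^2),
\end{equation*}
where $c_x$ and $c_y$ are the fractions of $U$ and $V$ contributed by the two ring legs. We have $\gamma_0<\alpha_0<1/2$, and therefore $\alpha_1<\gamma_1<1/2$. This implies $0<c_y<c_x<1$, and
\begin{equation*}
x-y=(c_x-c_y)(\phi_0-\phi_1)+O(\ep^2).
\end{equation*}

Below $T^*$ we have $\phi_1>0$. To first order, $m_0$ therefore becomes positive on the curve $\phi_0=\phi_1$. This is the curve $J_0=J_{\rm c}(T)$ given by
\begin{equation}\label{line}
\frac{\sinh(2J_{\rm c}/T)}{\sinh(2J_1/T)}=\frac{\sinh(2J_0^*/T^*)}{\sinh(2J_1/T^*)} .
\end{equation}
Its expansion is
\begin{equation}\label{slope}
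\frac{J_{\rm c}(T)}{J_0^*}=1+\Big[\frac{K_1^*\coth2K_1^*}{K_0^*\coth2K_0^*}-1\Big]\Big(1-\frac T{T^*}\Big)+O\big((T^*-T)^2\big).
\end{equation}
When $t_0^*,t_1^*<1/2$, theorem~\ref{T2} places the transition from $m^+=0$ to $m^->0$ within $O((T^*-T)^2)$ of this curve. Since $K\coth2K$ is strictly increasing, (\ref{rhok}) shows that the square bracket has the sign of $\rho-\rho_k$.

\begin{corollary}
Let $k\ge2$ and $0<\rho<1/\sqrt{k-1}$.

(a) If $\rho<\rho_k$, then for every $J_0$ slightly below $J_0^*$ there is a temperature $T<T^*$ at which $\liminf_N\E\bra M^2\ket>0$.

(b) If $\rho>\rho_k$ and $k\ge5$, then for every $J_0$ slightly above $J_0^*$ the model is reentrant. At $T^*$ it has $m^->0$ and $\liminf_N\E\bra M^2\ket>0$. At some lower temperature it has $m^+=0$, $\E\bra M^2\ket\to0$ and $q_{\rm EA}>0$.
\end{corollary}

\begin{proof}
Take $T=T^*-D|J_0-J_0^*|$ with $D$ a large constant. In case (a), $\phi_1$ and $\phi_0-\phi_1$ are positive and of order $\ep$. So is $m_0$, and theorem~\ref{T1} applies.

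In case (b), $k\gamma_1<1$ gives $t_0^*<t_1^*<1/\sqrt{k-1}\le1/2$, so both theorems apply. At $T^*$ we have $\phi_0>\phi_1=0$, and $m_0$ is of order $\ep$. At $T$ we have $\phi_1>\phi_0>0$, and both $y$ and $y-x$ are positive and of order $\ep$.
\end{proof}

The model of \cite{WNH} has $k=6$ and $\rho=1/4>1/(2+\sqrt7)$, so it is reentrant. Its triple point solves $35t_1^3+14t_1=8$, which gives $T^*\approx0.388$ and $J_0^*\approx0.115$ (quoted as $0.116$ in \cite{WNH}). The square bracket in (\ref{slope}) is approximately $0.107$.

\section{Conclusions}

We have obtained the leading term of the magnetization near every triple point of the `small world' spin glass, for bounded connectivities and finitely many bond values. It is the term that an RS expansion would give, but it holds for the true Gibbs measure, whatever the overlap distribution. When $|t|<1/2$ we have also shown that the magnetization vanishes exactly on the spin glass side, with finite susceptibility. For fixed connectivity and $\pm J$ bonds, the conjectured vertical line is replaced near the triple point by (\ref{line}), which can tilt either way.

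This does not contradict the numerical finding of \cite{WNH} at $T=0.2$ and $J_0=0.15$, a point far from the triple point and well to the ferromagnetic side of the tangent. Replica symmetry breaking may well reduce the RS reentrance at such temperatures. Our result shows that it does not remove the reentrance.

Our results are local, and we have not estimated the size of the neighbourhood in which they hold. We expect the condition $|t|<1/2$, which enters through lemma~\ref{L3}, to be technical. Without it we have shown only that the magnetization on the spin glass side is $o(\ep)$. Poissonian connectivity would require control of sites of large degree. The curvature of the line, and its course at low temperature, should depend on the full overlap distribution and are not determined here.

\end{document}
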